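# A short proof that the theta line bundle on SU(2,1) is very ample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brivio and Verra proved that the ample generator of the Picard group of the moduli space of stable rank two bundles with fixed odd determinant on a curve is very ample. We give a short proof. Cramer's rule produces sections of twists of the universal bundle. A dimension count shows that these sections generate it, and their pairwise wedge products then embed the moduli space. We also recover the global generation theorem of Brivio and Verra, and obtain very ampleness in rank three for curves of genus 2 or 3 and for generic curves.

## 1. Introduction

Let $C$ be a smooth connected complex projective curve of genus $g\ge 2$, and put $J=\operatorname{Pic}^0(C)$. Let $L$ be a line bundle of odd degree on $C$, and let $X=SU_C(2,L)$ be the moduli space of stable rank two bundles with determinant $L$. Then $\operatorname{Pic}X\cong\mathbb Z$. Write $\Theta$ for its ample generator.

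**Theorem 1** (Brivio–Verra [BV1, Theorem 1]). *The line bundle $\Theta$ is very ample.*

### Previous work

For hyperelliptic curves, the theorem follows from the description of $X$ by Desale and Ramanan [DR]. Beauville [B1] showed that the map defined by $|\Theta|$ has degree one. The general result of Esteves and Popa [EP] gives, in rank two, the very ampleness of $\Theta^m$ for $m\ge 6$.

The only proof of Theorem 1 for all curves that I know is that of [BV1]. It embeds certain open subsets of $X$ in Grassmannians, and it has two substantial parts.

* **(a)** These embeddings are given by subsystems of $|\Theta|$. This is proved by comparison with Beauville's map, which sends a bundle to a pencil of second order theta divisors on $J$.
* **(b)** The open subsets cover $X$. This is Theorem 2 of [BV1]. It rests on the fact that a certain locus in $J$ has codimension two, which is proved by a long analysis of the base loci of those pencils.

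Hein [H, §§3–4] later gave a shorter proof of the codimension two estimate, using the Fourier–Mukai transform. He deduced that $X$ is a Quot scheme of a Raynaud bundle [H, Proposition 5.8], but did not consider very ampleness. The shortest route to Theorem 1 that I can assemble from the literature is therefore part (a) of [BV1] together with Hein's proof of the estimate.

### What is new

The proof below needs neither (a) nor (b). It uses no theory of second order theta divisors, no Fourier–Mukai transform, and neither Clifford's nor Martens' theorem.

Twist so that the bundles in $X$ have Euler characteristic $1$, and normalize the universal bundle $\mathcal E$ on $C\times X$ suitably. For each $\alpha\in J$, Cramer's rule gives a section $s_\alpha$ of $\mathcal E\otimes\alpha$ on all of $C\times X$. The embedding is then given by a single formula: its coordinates are the components of finitely many of the products
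$$
s_\alpha\wedge s_\beta\in H^0(C,L\otimes\alpha\otimes\beta)\otimes H^0(X,\Theta).
$$
One piece of linear algebra separates both points and tangent vectors.

The only geometric input is a lemma of Raynaud [R, Proposition 1.6.2]. We prove it in a few lines, adapting a count of divisors from [H, §4]. Its application to elementary transformations, in Step 3 below, follows [B1] and [H, §4]. Recovering a quotient bundle from its Plücker coordinates, as in Step 4, is familiar from Gieseker's construction of moduli spaces [G]; a version with three sections is used in [BV1].

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 gives two by-products: a short proof of (b), and an extension to higher rank.

### Standard facts used

We write $\pi\colon C\times T\to T$ for the projection, and usually omit pullbacks from $C$.

**(M) The moduli space** [N, Ra, DN]. The variety $X$ is smooth, irreducible and projective, and $\operatorname{Pic}X=\mathbb Z\Theta$. There is a universal bundle $\mathcal E$ on $C\times X$. The assignment $a\mapsto\mathcal E_a:=(1\times a)^*\mathcal E$ identifies morphisms $a\colon T\to X$ with families of stable rank two bundles with determinant $L$. Here families and their determinants are taken up to isomorphism and twisting by line bundles from $T$.

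**(Q) Quot schemes** [HL, §2.2]. The line subbundles of given degree of a vector bundle $G$ on $C$ form a quasi-projective scheme. Its tangent space at $A\subset G$ is $\operatorname{Hom}(A,G/A)$.

**(D) Determinant of cohomology** [KM]. Let $T$ be a projective variety, and let $\mathcal F$ be a coherent sheaf on $C\times T$, flat over $T$. There is a map of vector bundles $u\colon K^0\to K^1$ on $T$ which computes $R\pi_*\mathcal F$, compatibly with base change. The line bundle
$$
\lambda(\mathcal F)=\det K^0\otimes(\det K^1)^{-1}
$$
depends only on $\mathcal F$, commutes with base change, and is multiplicative in exact sequences. If the fibres of $\mathcal F$ have Euler characteristic $\chi$, then $\lambda(\mathcal F\otimes\pi^*M)\cong\lambda(\mathcal F)\otimes M^{\chi}$ for all $M\in\operatorname{Pic}T$.

## 2. A dimension count

Let $G$ be a semistable bundle of rank two on $C$, and put
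$$
\Sigma(G)=\{\alpha\in J : H^0(G\otimes\alpha)\ne0\}.
$$
Let $Z_d\subset\operatorname{Pic}^d(C)$ be the set of classes of line subbundles of $G$ of degree $d$. It is constructible by (Q).

A nonzero map $\alpha^{-1}\to G$ saturates to a line subbundle $A=\alpha^{-1}(D)$, where $D$ is effective of degree $d=\deg A$. Thus $\Sigma(G)$ is covered by the images of the maps
$$
Z_d\times C^{(d)}\to J,\qquad (A,D)\mapsto A^{-1}(D),
$$
where $C^{(d)}$ is the symmetric product. By semistability $2d\le\deg G$, so
$$
\dim\Sigma(G)\le\max_{0\le 2d\le\deg G}(\dim Z_d+d).\tag{1}
$$

**Lemma 2.** *If $n=\deg G-2d\ge0$, then $2\dim Z_d\le n+1$.*

*Proof.* We may assume that $m=\dim Z_d\ge1$. Choose an irreducible component $Q$ of the scheme of line subbundles of degree $d$ whose image in $\operatorname{Pic}^d(C)$ has dimension $m$. For $A\in Q$, the line bundle
$$
N_A=\mathcal Hom(A,G/A)=\det G\otimes A^{-2}
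$$
has degree $n$. By (Q), it satisfies $h^0(N_A)\ge\dim Q\ge m$.

Squaring is a finite map on the Picard variety, so the classes $N_A$ form a constructible set of dimension $m$. The union of the linear systems $|N_A|$ in $C^{(n)}$ therefore has dimension at least $m+(m-1)$. Hence $2m-1\le n$. ∎

**Lemma 3** (Raynaud). *If $G$ is semistable of rank two and degree $2g-2$, then $H^0(G\otimes\alpha)=0$ for some $\alpha\in J$.*

*Proof.* For $0\le d\le g-1$, Lemma 2 gives $2(\dim Z_d+d)\le 2g-1$. By (1), $\dim\Sigma(G)<g$. ∎

## 3. Proof of Theorem 1

After tensoring by a line bundle on $C$, we may assume that $\deg L=2g-1$. Then $\chi(E)=1$ for every $E\in X$.

### Step 1. Normalizing the universal bundle

Replace $\mathcal E$ by $\mathcal E\otimes\pi^*\lambda(\mathcal E)^{-1}$. Since $\chi=1$, we now have $\lambda(\mathcal E)\cong\mathcal O_X$. By the seesaw theorem, $\det\mathcal E\cong L\boxtimes H$ for some $H\in\operatorname{Pic}X$.

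For $N\in\operatorname{Pic}C$ and $x\in C$, the exact sequence
$$
0\to\mathcal E\otimes N(-x)\to\mathcal E\otimes N\to\mathcal E|_{\{x\}\times X}\to0
$$
gives $\lambda(\mathcal E\otimes N)\cong\lambda(\mathcal E\otimes N(-x))\otimes H$. Hence $\lambda(\mathcal E\otimes N)\cong H^{\deg N}$. In particular,
$$
\lambda(\mathcal E\otimes\alpha)\cong\mathcal O_X\quad\text{for all }\alpha\in J.\tag{2}
$$

It is well known that $H\cong\Theta$ (see [Ra]); here is a check. Choose a line bundle $A$ of degree $g-1$, and put $B=L\otimes A^{-1}$, of degree $g$. The space $\operatorname{Ext}^1(B,A)$ has dimension $g\ge2$. A two-dimensional subspace gives an extension
$$
0\to A\boxtimes\mathcal O(1)\to\mathcal F\to B\boxtimes\mathcal O\to0
$$
on $C\times\mathbb P^1$ which is nonsplit over every point of $\mathbb P^1$. Each member of this family is stable, because a line subbundle of degree at least $g$ would map isomorphically onto $B$ and split the extension.

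By (M), $\mathcal F\cong\mathcal E_c\otimes\pi^*M$ for some $c\colon\mathbb P^1\to X$ and some line bundle $M$ on $\mathbb P^1$. Applying $\lambda$ gives $M\cong\lambda(\mathcal F)\cong\mathcal O(\chi(A))=\mathcal O$. Taking determinants now gives $c^*H\cong\mathcal O(1)$. Writing $H\cong\Theta^k$, we get $k\deg c^*\Theta=1$. Since $\Theta$ is ample, $k=1$. Thus
$$
\det\mathcal E\cong L\boxtimes\Theta.\tag{3}
$$

### Step 2. Cramer's rule

*For each $\alpha\in J$ there is a section $s_\alpha\in H^0(C\times X,\mathcal E\otimes\alpha)$ whose restriction to $C\times\{E\}$ is nonzero whenever $h^0(E\otimes\alpha)=1$.*

Let $u\colon K^0\to K^1$ compute $R\pi_*(\mathcal E\otimes\alpha)$. Since $\chi=1$, the ranks of $K^0$ and $K^1$ are $n+1$ and $n$ for some $n$. The map $\bigwedge^n u$ is a global section $\sigma$ of
$$
\bigl(\textstyle\bigwedge^nK^0\bigr)^*\otimes\det K^1\;\cong\;K^0\otimes\lambda(\mathcal E\otimes\alpha)^{-1}\;\cong\;K^0,
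$$
where the last isomorphism comes from (2).

In local frames, $u$ is an $n\times(n+1)$ matrix and $\sigma$ is, up to a unit, the vector of its signed maximal minors. So $u\sigma=0$, and $\sigma$ is a global section of $\ker u=\pi_*(\mathcal E\otimes\alpha)$. This is $s_\alpha$.

The restriction of $s_\alpha$ to $C\times\{E\}$ is the vector $\sigma(E)\in\ker u(E)=H^0(E\otimes\alpha)$. If this kernel has dimension one, then $u(E)$ has rank $n$, so $\sigma(E)\ne0$.

### Step 3. The sections generate

Regard $s_\alpha$ as a map $\alpha^{-1}\boxtimes\mathcal O_X\to\mathcal E$.

*The images of the maps $s_\alpha$ span every fibre of $\mathcal E$.*

Fix $(x,E)\in C\times X$ and a nonzero linear form $\ell$ on the fibre $E_x$. We must find $\alpha$ with $\ell\circ s_\alpha(x,E)\ne0$. Define $G$ by
$$
0\to G\to E\xrightarrow{\ \ell\ }\mathbb C_x\to0.
$$
The bundle $G$ has degree $2g-2$. Its line subbundles are subsheaves of the stable bundle $E$, so they have degree at most $g-1$. Thus $G$ is semistable.

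By Lemma 3, there is $\alpha\in J$ with $H^0(G\otimes\alpha)=0$. The map $H^0(E\otimes\alpha)\to\mathbb C$ induced by $\ell$ is then injective. Since $\chi(E\otimes\alpha)=1$, it follows that $h^0(E\otimes\alpha)=1$. By Step 2, $s_\alpha$ restricts to a nonzero element of $H^0(E\otimes\alpha)$. By injectivity, $\ell\circ s_\alpha(x,E)\ne0$, as required.

Since $C\times X$ is noetherian, finitely many of the $s_\alpha$ suffice. We obtain a bundle $V=\bigoplus_i\alpha_i^{-1}$ on $C$ and a surjection
$$
q\colon V_X\twoheadrightarrow\mathcal E,
$$
where $V_T$ denotes the pullback of $V$ to $C\times T$.

### Step 4. The wedge products embed $X$

By (3) and the Künneth formula, $\omega=\bigwedge^2q$ is an element of
$$
\operatorname{Hom}\bigl(\textstyle\bigwedge^2V_X,\,L\boxtimes\Theta\bigr)=\operatorname{Hom}_C\bigl(\textstyle\bigwedge^2V,L\bigr)\otimes H^0(X,\Theta).
$$
Write $\omega=\sum_{j=0}^N w_j\otimes h_j$, with $h_j\in H^0(X,\Theta)$. Since $\omega$ is surjective, the $h_j$ have no common zero. They define a morphism
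$$
f=(h_0:\dots:h_N)\colon X\to\mathbb P^N,\qquad f^*\mathcal O(1)\cong\Theta.
$$

Let $a,b\colon T\to X$ be morphisms with $f\circ a=f\circ b$. We show that $a=b$.

There is an isomorphism $a^*\Theta\cong b^*\Theta$ carrying each $a^*h_j$ to $b^*h_j$. It identifies the pulled-back alternating forms $\omega_a$ and $\omega_b$ on $V_T$.

The form $\omega_a$ determines the kernel of the pulled-back surjection $q_a\colon V_T\to\mathcal E_a$. Indeed, the map $v\mapsto\omega_a(v,\cdot)$ is the composite
$$
V_T\xrightarrow{\ q_a\ }\mathcal E_a\xrightarrow{\ \sim\ }\mathcal Hom(\mathcal E_a,\det\mathcal E_a)\hookrightarrow\mathcal Hom(V_T,\det\mathcal E_a).
$$
The middle arrow is the wedge pairing, and the last arrow is injective because $q_a$ is surjective. So the kernel of $v\mapsto\omega_a(v,\cdot)$ is $\ker q_a$. The same holds for $b$.

Therefore $\ker q_a=\ker q_b$. It follows that $\mathcal E_a\cong\mathcal E_b$, and so $a=b$ by (M).

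Taking $T=\operatorname{Spec}\mathbb C$ and $T=\operatorname{Spec}\mathbb C[\varepsilon]/(\varepsilon^2)$ shows that $f$ is injective on points and on tangent vectors. Since $X$ is projective, $f$ is a closed embedding. Hence $\Theta$ is very ample. ∎

## 4. Two by-products

Nothing in this section is needed for Theorem 1.

### Global generation

The second theorem of [BV1] follows from the equality case of Lemma 2. The reduction to $m=1$ in the proof below is as in [H, §4]. Hein handles the remaining case with the Fourier–Mukai transform; we handle it directly.

**Theorem 4** ([BV1, Theorems 2 and 3.1]). *Let $F$ be a stable bundle of rank two and degree $2g+1$. For general $\alpha\in J$, the bundle $F\otimes\alpha$ is globally generated and $h^0(F\otimes\alpha)=3$.*

*Proof.* Since $\chi(F)=3$, it suffices to show that, for general $\alpha$, we have $H^1(F\otimes\alpha(-x))=0$ for all $x\in C$.

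Fix $p\in C$ and put $G=F^*\otimes K_C(p)$, which is stable of degree $2g-3$. By Serre duality, $H^1(F\otimes\alpha(-x))\neq0$ exactly when $\alpha^{-1}(x-p)\in\Sigma(G)$. As $x$ moves in a curve, it suffices to prove that $\dim\Sigma(G)\le g-2$. By (1), it is enough to show that $\dim Z_d\le g-2-d$ for $0\le d\le g-2$.

Suppose that this fails for some $d$. In the notation of the proof of Lemma 2, we then have
$$
m=g-1-d,\qquad n=2g-3-2d=2m-1.
$$
The union of the systems $|N_A|$ is thus a dense constructible subset of $C^{(n)}$. So a general effective divisor of degree $n$ has $h^0\ge m$. But such a divisor has $h^0=\max(1,n+1-g)$, and $n+1-g=2m-g<m$. Hence $m=n=1$.

Consequently, for all but finitely many $x\in C$, there is a line subbundle $A_x\subset G$ with
$$
\det G\otimes A_x^{-2}\cong\mathcal O_C(x).
$$
Since $g\ge2$, we can choose two such points $x\ne x'$ with $h^0(\mathcal O_C(x+x'))=1$. The subbundles $A_x$ and $A_{x'}$ are distinct, so the map $A_x\to G/A_{x'}$ is nonzero. The degree one line bundle $\det G\otimes A_x^{-1}\otimes A_{x'}^{-1}$ is therefore $\mathcal O_C(y)$ for some $y\in C$. Squaring gives $2y\sim x+x'$, which contradicts the choice of $x$ and $x'$. ∎

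### Higher rank

Consider the following analogue of Lemma 3.

> $(R_r)$ For every semistable bundle $G$ of rank $r$ on $C$ with $\chi(G)=0$, there is $\alpha\in J$ with $H^0(G\otimes\alpha)=0$.

**Theorem 5.** *Let $r\ge2$. If $C$ satisfies $(R_r)$ and $\deg L\equiv\pm1\pmod r$, then the ample generator of $\operatorname{Pic}SU_C(r,L)$ is very ample.*

*Proof.* The facts (M) hold whenever the rank and degree are coprime. After dualizing and twisting, we may assume that the bundles have $\chi=1$. Such a bundle is stable if and only if all its proper subsheaves have $\chi\le0$. We follow the four steps of Section 3.

In Step 1, keep $A$ and take $B$ stable of rank $r-1$ with determinant $L\otimes A^{-1}$. Then $\chi(B)=1$, and Riemann–Roch gives $\dim\operatorname{Ext}^1(B,A)\ge(r-1)(g-1)+1\ge2$. Every nonsplit extension of $B$ by $A$ is stable. Indeed, suppose it has a subsheaf $S$ of rank less than $r$ with $\chi(S)\ge1$. Since $\chi(S\cap A)\le0$, the image of $S$ in $B$ has $\chi\ge1$, and so equals $B$. Comparing ranks gives $S\cap A=0$, so $S$ splits the extension, a contradiction. The rest of Step 1 is unchanged.

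Step 2 is unchanged.

In Step 3, $\chi(G)=0$, and every subsheaf of $G$ is a proper subsheaf of $E$, so has $\chi\le0$. Thus $G$ is semistable, and $(R_r)$ replaces Lemma 3.

In Step 4, take $\omega=\bigwedge^rq$ and use the factorization
$$
V_T\xrightarrow{\ q_a\ }\mathcal E_a\xrightarrow{\ \sim\ }\mathcal Hom\bigl(\textstyle\bigwedge^{r-1}\mathcal E_a,\det\mathcal E_a\bigr)\hookrightarrow\mathcal Hom\bigl(\textstyle\bigwedge^{r-1}V_T,\det\mathcal E_a\bigr).
$$
It shows again that $\omega_a$ determines $\ker q_a$, and the proof ends as before. ∎

Property $(R_3)$ holds for every curve of genus $2$ and for a generic curve of any genus, by Raynaud [R]. It holds for every curve of genus $3$, by Beauville [B2, Theorem B]. This gives:

**Corollary 6.** *Suppose that $g\in\{2,3\}$ or that $C$ is generic. If $3\nmid\deg L$, then the ample generator of $\operatorname{Pic}SU_C(3,L)$ is very ample.*

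To my knowledge this corollary is new. It was known that the generator defines a morphism of degree one [BV2], and that its $m$-th power is very ample for $m\ge12$ [EP]. Property $(R_r)$ fails for large $r$ [R], so Theorem 5 does not apply in all ranks.
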